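\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\payoff}{\mathrm{payoff}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{A Short Proof for Mean-Payoff Bidding Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game, two players move a token along the edges of a graph, and the right to make each move is sold in an auction. Under Richman bidding, the winner of the auction pays his bid to the loser. Avni, Henzinger, and Chonev proved that in a strongly-connected mean-payoff game the initial budgets are irrelevant: the optimal payoff is the value of the {\em random-turn} game, in which a fair coin replaces the auction. We give a short, self-contained proof of this theorem. One strategy serves both players. It bids in proportion to how far the player has fallen behind the value, and its analysis is a single induction that completes a square. The strategy attains the value exactly, with no $\epsilon$ loss for either player.
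\end{abstract}

\section{Introduction}
Infinite-duration games on graphs are a standard model for a system that interacts with an environment. Two players move a token from vertex to vertex, and the resulting infinite path decides the outcome. In a {\em bidding game} \cite{LLPU96,LLPSU99}, the players share one unit of money and hold an auction before every move. We consider {\em Richman bidding}, where the higher bidder makes the move and hands his bid to the opponent. In a {\em mean-payoff} game the vertices carry weights, and the players, Max and Min, respectively maximize and minimize the long-run average weight of the path. Money has no worth other than buying moves.

The main theorem of Avni, Henzinger, and Chonev \cite{AHC19} solves these games on strongly-connected graphs. Let $c$ be the value of the {\em random-turn} game, in which the player who moves is chosen by a fair coin. Then any positive budget allows Min to keep the payoff at most $c$, and allows Max to obtain at least $c-\epsilon$, for every $\epsilon>0$. The hard part is choosing the bids. A player must be paid enough for the biddings he loses, yet must survive arbitrarily long runs of biddings that he wins and pays for.

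We give a new proof of this theorem. The following example contains the whole idea.

\begin{example}\label{ex:two}
Take two vertices with weights $+1$ and $-1$ and all four edges. Suppose that Max always moves to the first vertex and Min to the second. Here $c=0$, and Max needs to win about half of the biddings. Say that he has lost $y\geq 0$ more biddings than he has won, and that he holds $a(y^2+1)$ for some $a>0$. He bids $2ay$. If he wins, he is $y-1$ behind and holds $a(y-1)^2$. If he loses, he is $y+1$ behind and holds at least $a(y+1)^2$. So, by adding $a$ from his savings in each turn, Max keeps a budget of $a$ times the square of his deficit. No budget exceeds $1$, hence the deficit never exceeds $1/\sqrt a$.

Max cannot afford the same $a$ forever, so in turn $n$ he uses $a_n$ proportional to $n^{-3/2}$. Lowering $a$ only lowers the amount he must hold. The total expense $\sum_n a_n$ can be made smaller than any initial budget, and the deficit is at most $1/\sqrt{a_n}=O(n^{3/4})$, which is invisible in the long-run average.\hfill\qed
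\end{example}

In a general graph, the deficit is corrected by a {\em potential} function, after which it moves by symmetric steps, as it does in the example. The same calculation then applies.

\paragraph*{Previous proofs}
The proof in \cite{AHC19} treats the two players separately. For Max, it rescales the weights, cuts the range of the accumulated weight into blocks with different currencies, and analyzes by cases the ways to cross between blocks. That paper also gives a non-constructive proof, which rests on results about one-counter stochastic games. Avni, Henzinger, and \v{Z}ikeli\'c \cite{AHZ19} gave a simpler construction that covers a family of bidding rules. The simplest earlier proof that we know of is by Avni, Jecker, and \v{Z}ikeli\'c \cite{AJZ21}. There, Max bids a fraction of his current budget. The budget changes multiplicatively, so a win and a loss do not cancel. The analysis absorbs the discrepancy by passing to a random-turn game with a slightly biased coin, and then relies on the continuity of the value in the bias. The strategies of \cite{AHC19} and \cite{AJZ21} are $\epsilon$-optimal, and they are the two explicit constructions listed in the recent study \cite{AAE26}.

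Our proof has no blocks, no logarithmic estimates, no auxiliary game with altered weights or a biased coin, and no $\epsilon$. It needs no separate argument to obtain Min's exact guarantee. The earlier constructions also take potentials from the theory of stochastic games, whereas we prove in a few lines what we need. Beyond elementary analysis, the main theorem uses only Azuma's inequality, and uses it only to identify $c$ as the value of the random-turn game.

\paragraph*{Further related work}
Several ingredients are borrowed. Potentials, and bids that are multiples of the {\em strength} of a vertex, come from \cite{AHC19}. We construct potentials by the classical vanishing-discount method (see \cite{Put05}). The reading of Richman bids as bets at even odds appears in \cite{LLPU96}, where it is credited to Elkies. Responding in proportion to a deficit and tracking its square is the idea behind Blackwell's approachability theorem \cite{Bla56} and regret matching \cite{HM00}. Our bound is a one-sided law of large numbers in the betting form of Shafer and Vovk \cite{SV01}, who also use quadratic capital processes; Kumon and Takemura \cite{KT08} obtain such a law by betting in proportion to the past average. Our contribution is the observation that a quadratic invariant can replace the normalization schemes used in bidding games. Extensions of the theorem, which we do not treat, concern other payment rules \cite{AHI18,AHZ19,AJZ21} and games that mix bidding with turn-based vertices \cite{AHG26}.

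\section{Preliminaries}
Games are played on a finite directed graph $\langle V,E\rangle$. We write $N(v)$ for the set of successors, or {\em neighbors}, of $v$, and assume that it is never empty. A {\em BSCC} is a strongly-connected component that no edge leaves. For $f:V\to\R$, we write
\[
Af(v)=\tfrac12\Big(\max_{u\in N(v)}f(u)+\min_{u\in N(v)}f(u)\Big).
\]

\paragraph{Bidding for moving}
The two budgets are non-negative and sum to $1$. In every turn, each player names a bid between $0$ and his budget, without seeing the other bid. The higher bidder transfers his bid to the opponent and moves the token to a neighbor. Ties may be broken by any rule. We only use that a player who bids $b$ either wins and pays $b$, or loses and receives at least $b$.

\paragraph{Strategies and plays}
A {\em strategy} maps the history of the game to a bid and to the neighbor that is chosen if the bid wins. We number turns from $0$ and denote by $v_n$ the location of the token at the start of turn $n$. A strategy {\em guarantees} a property if the path $v_0,v_1,\ldots$ has that property however the opponent plays.

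\paragraph{Objectives}
A {\em mean-payoff game} is $\G=\langle V,E,w\rangle$ with $w:V\to\Q$. The {\em energy} after $n$ turns and the {\em payoff} are
\[
E_n=\sum_{i<n}w(v_i)\qquad\text{and}\qquad \payoff=\liminf_{n\to\infty}E_n/n .
\]
In a {\em parity game}, the vertices carry integer indices, and Player~1 wins if the largest index that occurs infinitely often is odd.

\paragraph{Threshold budgets}
Fix an objective for Player~1, who is Max in a mean-payoff game. A number $\Th(v)\in[0,1]$ is the {\em threshold budget} at $v$ if, starting from $v$, Player~1 can guarantee the objective whenever his budget is above $\Th(v)$, and Player~2 can guarantee its complement whenever Player~1's budget is below $\Th(v)$.

\paragraph{Random-turn games}
The game $\RT(\G)$ has the graph and weights of $\G$ and no budgets. In every turn, an independent fair coin selects the player who moves.\footnote{In \cite{AHC19}, the toss and the move are two steps of the same weight. Repeating every weight twice does not change the payoff.} Its {\em value} at $v_0$ is the supremum over Max's strategies of the infimum over Min's strategies of the expected payoff. When the value does not depend on $v_0$, we denote it by $\MP(\RT(\G))$.

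\section{Mean-Payoff Bidding Games}
We use the notion of value from \cite{AHC19}.

\begin{definition}\label{def:value}
({\bf Mean-payoff value}) Let $\G$ be strongly-connected and $r\in(0,1)$. We write $\MP^r(\G)=c$ if Min can guarantee a payoff of at most $c$ with every budget above $r$, and, for every $\epsilon>0$, Max can guarantee a payoff of at least $c-\epsilon$ with every budget above $1-r$.
\end{definition}

The last sentence of the following theorem is the main theorem of \cite{AHC19}.

\begin{theorem}\label{thm:main}
Let $\G$ be a strongly-connected mean-payoff bidding game. The value of $\RT(\G)$ is the same number $c$ at all vertices, and there is a constant $K$ such that the following hold for every initial vertex and every $B\in(0,1]$.
\begin{itemize}
\item With initial budget $B$, Max can guarantee $E_n\geq cn-K(n+1)^{3/4}/\sqrt B$ for all $n$.
\item With initial budget $B$, Min can guarantee $E_n\leq cn+K(n+1)^{3/4}/\sqrt B$ for all $n$.
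\end{itemize}
In particular, with any positive budget, Max can guarantee a payoff of at least $c$ and Min a payoff of at most $c$. Hence $\MP^r(\G)=\MP(\RT(\G))$ for every $r\in(0,1)$.
\end{theorem}

We define $c$ in Section~\ref{sec:potentials}, construct the strategies in Section~\ref{sec:strategies}, and show in Section~\ref{sec:RT} that $c$ is the value of $\RT(\G)$. The game $\G$ is strongly-connected throughout these sections. For completeness, in Section~\ref{sec:general} we also recover the results of \cite{AHC19} on threshold budgets in arbitrary graphs.

\begin{theorem}\label{thm:general}
Threshold budgets exist in mean-payoff bidding games, for each of the objectives $\payoff\geq0$ and $\payoff>0$, and in parity bidding games. In all cases, deciding whether $\Th(v)\geq 1/2$ is in NP and coNP.
\end{theorem}

\subsection{Potentials and the deficit of a play}\label{sec:potentials}

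\begin{lemma}\label{lem:potential}
There are a number $c\in\R$ and a function $\Po:V\to\R$ such that
\begin{equation}\label{eq:potential}
\Po(v)+c=w(v)+A\Po(v)\qquad\text{for every } v\in V.
\end{equation}
\end{lemma}
\begin{proof}
Let $W=\max_v|w(v)|$ and $\lambda\in[\frac12,1)$. The map $f\mapsto w+\lambda Af$ is a $\lambda$-contraction in the maximum norm, so it has a fixed point $f$, and $\|f\|_\infty\leq W/(1-\lambda)$. Put $h_\lambda=f-\min f$ and $c_\lambda=(1-\lambda)\min f$. Then $|c_\lambda|\leq W$ and
\[
h_\lambda+c_\lambda=w+\lambda Ah_\lambda .
\]
Since $h_\lambda\geq0$, every $u\in N(v)$ satisfies $h_\lambda(u)\leq 2Ah_\lambda(v)\leq4\lambda Ah_\lambda(v)\leq4h_\lambda(v)+8W$. Now $h_\lambda$ vanishes at some vertex, and from that vertex every other one is reachable in fewer than $|V|$ steps. Thus $h_\lambda$ is bounded independently of $\lambda$. Any limit point of $(c_\lambda,h_\lambda)$ as $\lambda\to1$ solves \eqref{eq:potential}.
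\end{proof}

Fix any solution of \eqref{eq:potential}. We call $\Po(v)$ the {\em potential} of $v$. Choose neighbors $v^+$ and $v^-$ of $v$ with the largest and the smallest potential, respectively. The {\em strength} of $v$ is $\St(v)=\frac12\big(\Po(v^+)-\Po(v^-)\big)$. Let $S>0$ be an upper bound on all strengths.

\begin{definition}
({\bf Deficit}) The deficit of a path $v_0,v_1,\ldots$ after $n$ turns is
\[
D_n=cn-E_n+\Po(v_0)-\Po(v_n).
\]
\end{definition}

So $D_0=0$, and $D_n$ differs from $cn-E_n$ by at most $P=\max\Po-\min\Po$. By \eqref{eq:potential}, the increment of the deficit is
\[
x_n:=D_{n+1}-D_n=\tfrac12\big(\Po(v_n^+)+\Po(v_n^-)\big)-\Po(v_{n+1}).
\]
Therefore,
\begin{equation}\label{eq:step}
|x_n|\leq\St(v_n),\qquad x_n=-\St(v_n)\ \text{ if } v_{n+1}=v_n^+,\qquad x_n=\St(v_n)\ \text{ if } v_{n+1}=v_n^- .
\end{equation}
This is all that we need to know about the graph.

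\subsection{Optimal strategies in strongly-connected mean-payoff bidding games}\label{sec:strategies}

\noindent{\bf Max's strategy.}
Let $B>0$ be Max's initial budget, and define
\[
a_n=\frac{B}{3S^2(n+1)^{3/2}}\qquad\text{and}\qquad y_n=\max(D_n,0).
\]
In turn $n$, Max bids $b_n=2a_ny_n\St(v_n)$, and if he wins he moves to $v_n^+$.

\begin{lemma}\label{lem:invariant}
Whatever Min does, Max can afford all of these bids, and his budget $B_n$ at the start of turn $n$ satisfies
\begin{equation}\label{eq:invariant}
B_n\geq a_ny_n^2+S^2\sum_{i\geq n}a_i .
\end{equation}
\end{lemma}
\begin{proof}
For $n=0$, the inequality holds because $y_0=0$ and $\sum_{k\geq1}k^{-3/2}\leq3$. Assume that it holds for $n$. The bid is affordable, since $b_n\leq a_n(y_n^2+S^2)\leq B_n$.

If Max wins the bidding, he pays $b_n$ and $x_n=-\St(v_n)$. If he loses, he receives at least $b_n$ and $x_n\leq\St(v_n)$. Either way, $B_{n+1}\geq B_n+2a_ny_nx_n$. Hence
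\[
B_{n+1}-S^2\sum_{i>n}a_i\ \geq\ a_n\big(y_n^2+2y_nx_n+S^2\big)\ \geq\ a_n(y_n+x_n)^2\ \geq\ a_{n+1}y_{n+1}^2 .
\]
The last step holds because $a_n\geq a_{n+1}$, and because $D_{n+1}\leq y_n+x_n$ implies $y_{n+1}\leq|y_n+x_n|$.
\end{proof}

Since $B_n\leq1$, the lemma gives $D_n\leq 1/\sqrt{a_n}=S\sqrt{3/B}\,(n+1)^{3/4}$. As $E_n\geq cn-D_n-P$, this is Max's guarantee in Theorem~\ref{thm:main}, with $K=\sqrt3\,S+P$.

\medskip\noindent{\bf Min's strategy.}
The pair $(-c,-\Po)$ solves \eqref{eq:potential} for the weights $-w$, with the same $S$ and $P$. Min plays Max's strategy for these weights, which gives his guarantee in Theorem~\ref{thm:main}.

\subsection{The value of the random-turn game}\label{sec:RT}
The next lemma completes the proof of Theorem~\ref{thm:main}. We use Azuma's inequality \cite{Azu67}: if $(M_n)$ is a martingale with $M_0=0$ and $|M_{n+1}-M_n|\leq S$, then $\Pr[|M_n|\geq t]\leq2e^{-t^2/(2nS^2)}$ for $n\geq 1$ and $t>0$. By the Borel--Cantelli lemma, such a martingale has $M_n/n\to0$ almost surely.

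\begin{lemma}\label{lem:RT}
The value of $\RT(\G)$ at every vertex is $c$.
\end{lemma}
\begin{proof}
Fix strategies for both players. Let $\xi_i=1$ if the coin selects Min in turn $i$, and $\xi_i=-1$ if it selects Max. The vertex $v_i$ is determined before this toss, so $M_n=\sum_{i<n}\xi_i\St(v_i)$ is a martingale with increments bounded by $S$. Thus $M_n/n\to0$ almost surely.

If Max always moves from $v$ to $v^+$, then \eqref{eq:step} gives $x_i\leq\xi_i\St(v_i)$ for all $i$. So $D_n\leq M_n$, and the payoff is almost surely at least $c$. If Min always moves from $v$ to $v^-$, then likewise $D_n\geq M_n$, and the payoff is almost surely at most $c$. Taking expectations proves the claim.
\end{proof}

\subsection{Threshold budgets in general games}\label{sec:general}
As in \cite{AHC19}, we reduce to reachability games, whose solution is classical. It is not used in the proof of Theorem~\ref{thm:main}.

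\begin{theorem}[\cite{LLPU96}]\label{thm:reach}
Consider a finite graph with two terminal vertices $t_1$ and $t_2$, in which every vertex has a path to at least one of them. There is a unique function $R$ from the vertices to $[0,1]$ with $R(t_1)=0$, $R(t_2)=1$, and $R=AR$ at all other vertices. From $v$, Player~1 can guarantee reaching $t_1$ if his budget is above $R(v)$, and Player~2 can guarantee reaching $t_2$ if Player~1's budget is below $R(v)$. This holds for every tie-breaking rule.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first show that each BSCC is won by one of the players with every positive budget. For mean-payoff objectives, Theorem~\ref{thm:main} shows that this player is Max if the value $c$ of the BSCC satisfies the inequality in the objective, and Min otherwise.

For parity objectives we reduce to mean-payoff, as is done in \cite{AJZ21}. Give weight $1$ to a vertex $t$ of largest index in the BSCC, and weight $0$ to the other vertices. Suppose that $c\leq0$. At a vertex $v$ of minimal potential, both terms in $c=w(v)+\big(A\Po(v)-\Po(v)\big)$ are non-negative, so both are $0$. Then all neighbors of $v$ have minimal potential too. By strong connectivity so does $t$, which contradicts $w(t)=1$. Thus $c>0$, and the player who is favored by the index of $t$ visits $t$ infinitely often by playing as Max.

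Now merge the BSCCs that Player~$i$ wins into a terminal vertex $t_i$, for $i=1,2$, and take $R$ from Theorem~\ref{thm:reach}. If Player~1's budget exceeds $R(v)$, he sets aside half of the excess and treats it as belonging to Player~2. With the rest, he reaches a BSCC that he wins. He arrives with a positive budget, and he wins because the objectives do not depend on finite prefixes. The case of Player~2 is symmetric, so $\Th=R$.

A certificate for the value of $\Th(v)$ consists of $R$ and, in the mean-payoff case, a solution of \eqref{eq:potential} for each BSCC. Once the maximizing and minimizing neighbors are fixed, these objects are described by feasible rational systems of linear equations and inequalities. So they can be chosen rational and of polynomial size, and they can be checked in polynomial time. Every solution of \eqref{eq:potential} has the correct $c$ by Lemma~\ref{lem:RT}, and $R$ is unique. The certificate therefore proves either answer.
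\end{proof}

\subsection{Remarks}
\subsubsection{The rate of convergence}
Lemma~\ref{lem:invariant} holds for every positive non-increasing sequence with $S^2\sum_na_n\leq B$. Taking $a_n$ proportional to $1/\big((n+2)\ln^2(n+2)\big)$ improves the error term in Theorem~\ref{thm:main} from $O(n^{3/4})$ to $O(\sqrt n\log n)$. With either sequence, Min also guarantees $\limsup_nE_n/n\leq c$, so the choice of $\liminf$ in the definition of the payoff does not help him.

\subsubsection{Strategy complexity}
The move depends only on the current vertex. The bid depends on the vertex and on two counters, the turn number and the deficit. The strategy never looks at the opponent's bids or at the current budget. Unlike the strategy of \cite{AJZ21}, it needs a clock.

\section{Discussion and Future Directions}
We have shown that the equivalence between strongly-connected mean-payoff bidding games and random-turn games follows from two facts. Measured against a potential, the deficit moves by symmetric steps. A player with any positive budget can keep his budget above a slowly decreasing multiple of the squared deficit, and the total budget is bounded.

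The argument relies on a lost bidding earning at least what a won bidding costs, which is specific to Richman bidding. When part of each payment goes to the bank, the value depends on the ratio of the budgets \cite{AHI18,AHZ19}. It would be interesting to find an equally simple invariant for those games.

\begin{thebibliography}{99}
\small
\bibitem{AAE26} S.~Almagor, G.~Avni, and J.~Ewaied. Analyzing the interaction of optimal strategies in mean-payoff bidding games. arXiv:2608.07383, 2026.

\bibitem{AHG26} A.~Asadi, T.~A. Henzinger, E.~Kafshdar Goharshady, P.~Kebis, and K.~Mallik. Generalized bidding games: Where bidding and stochastic games meet. arXiv:2606.29420, 2026.

\bibitem{AHC19} G.~Avni, T.~A. Henzinger, and V.~Chonev. Infinite-duration bidding games. {\em J. ACM}, 66(4), 2019. arXiv:1705.01433.

\bibitem{AHI18} G.~Avni, T.~A. Henzinger, and R.~Ibsen-Jensen. Infinite-duration poorman-bidding games. In {\em Proc. WINE}, 2018. arXiv:1804.04372.

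\bibitem{AHZ19} G.~Avni, T.~A. Henzinger, and \DJ.~\v{Z}ikeli\'c. Bidding mechanisms in graph games. In {\em Proc. MFCS}, 2019. arXiv:1905.03835.

\bibitem{AJZ21} G.~Avni, I.~Jecker, and \DJ.~\v{Z}ikeli\'c. Infinite-duration all-pay bidding games. In {\em Proc. SODA}, 2021. arXiv:2005.06636.

\bibitem{Azu67} K.~Azuma. Weighted sums of certain dependent random variables. {\em T\^ohoku Math. J.}, 19:357--367, 1967.

\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. {\em Pacific J. Math.}, 6:1--8, 1956.

\bibitem{HM00} S.~Hart and A.~Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. {\em Econometrica}, 68:1127--1150, 2000.

\bibitem{KT08} M.~Kumon and A.~Takemura. On a simple strategy weakly forcing the strong law of large numbers in the bounded forecasting game. {\em Ann. Inst. Statist. Math.}, 60, 2008. arXiv:math/0508190.

\bibitem{LLPSU99} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman. Combinatorial games under auction play. {\em Games and Economic Behavior}, 27:229--264, 1999.

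\bibitem{LLPU96} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, and D.~Ullman. Richman games. In {\em Games of No Chance}, Cambridge University Press, 1996. arXiv:math/9502222.

\bibitem{Put05} M.~L. Puterman. {\em Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 2005.

\bibitem{SV01} G.~Shafer and V.~Vovk. {\em Probability and Finance: It's Only a Game!} Wiley, 2001.
\end{thebibliography}

\end{document}
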